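\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\df}{\textbf}
\newcommand{\dia}{{\hfill $\Diamond$}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\title{Perfect shuffling by $o(n^2)$ lazy swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random permutation; shuffling; transposition; perfect mixing}
\subjclass[2020]{05A05; 60C05; 68P10}

\begin{document}

\begin{abstract}
We show that an exactly uniform random permutation of $n$ elements can be
written as a composition of $O(n^2/(\log n)^\gamma)$ independent lazy
transpositions, where $\gamma=\log_2(3/2)=0.584\ldots$. The best previous
bound was $(\frac23+o(1))\binom n2$, due to Groenland, Johnston, Radcliffe
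and Scott, and our result proves their conjecture that $o(n^2)$ suffice.
If only positions within distance $w$ may be swapped, then
$O(n^2/(\log w)^\gamma)$ suffice.
\end{abstract}

\maketitle

\section{Introduction}

A \df{lazy transposition} $(a,b,p)$ exchanges the contents of positions $a$
and $b$ with probability $p$, and does nothing otherwise. A \df{network} is a
finite sequence of independent lazy transpositions, and its \df{length} is
the number of terms. A network on $n$ positions is a \df{transposition
shuffle} of order $n$ if its composition is a uniformly random permutation.
Let $L_n$ be the least length of such a shuffle.

Angel and Holroyd \cite{AH} proved that when only adjacent positions may be
swapped, the least length is $\binom n2$, and they found all the shuffles
that attain it. They asked whether $L_n=\binom n2$ without this restriction,
as had Fitzsimons \cite{F}. Groenland, Johnston, Radcliffe and Scott
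\cite{GJRS} showed that the answer is no. To our knowledge the best bounds
until now were
$$\log_2 n!\leq L_n\leq \frac23\binom n2+O(n\log n),$$
the first by counting outcomes and the second from \cite{GJRS}. It is
conjectured in \cite{GJRS} that $L_n=o(n^2)$. Our main result proves this.
Throughout, logarithms are natural unless a base is shown, and
$$\gamma:=\log_2(3/2)=0.584\ldots.$$

\begin{thm}\label{main}
There is a constant $c$ such that $L_n\leq c\,n^2/(\log n)^\gamma$ for all
$n\geq2$.
\end{thm}

Say that a network on positions $1,\ldots,n$ has \df{range} $w$ if each of its
terms $(a,b,p)$ satisfies $|a-b|\leq w$. The theorem of \cite{AH} concerns
range $1$. A large enough constant range already reduces the length by any
desired factor.

\begin{thm}\label{range}
There is a constant $c$ such that for all $2\leq w\leq n$, some transposition
shuffle of order $n$ and range $w$ has length at most
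$c\,n^2/(\log w)^\gamma$.
\end{thm}

One can also ask to randomize only some of the elements. For sets of positions
$A\subseteq X$, say that a network on $X$ \df{inserts} $A$ into $X$ if the
final positions of the elements that start in $A$ form a uniformly random
injection from $A$ to $X$. Let $L(t,n)$ be the least length of such a network
when $\#A=t$ and $\#X=n$, so that $L_n=L(n,n)$. It is proved in \cite{GJRS}
that $L(t,n)\leq\lceil 2t/3\rceil n+O_t(\log n)$. We make the coefficient of
$n$ sublinear in $t$.

\begin{thm}\label{partial}
There is a constant $c$ such that $L(t,n)\leq c\,tn/(\log t)^\gamma$ for all
$2\leq t\leq n$.
\end{thm}

We do not improve the lower bound on $L_n$, and the following remains open.

\begin{question}
Is $L_n=O(n^{2-\epsilon})$ for some $\epsilon>0$?
\end{question}

\subsection*{Constructions}
We use three building blocks. The first two are essentially from
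\cite{F,AH,GJRS}, and we verify them here in the form that we need.

We identify a random permutation, or a network, with its law. In a product the
factors are independent and are applied from left to right, and equations
between products are equations between laws. A law \df{acts on} $X$ if it
almost surely fixes every position outside $X$. Let $P_X$ be the uniform law
on the permutations of $X$. Two facts will be used constantly: laws that act
on disjoint sets commute, and $NP_X=P_XN=P_X$ whenever $N$ acts on $X$.
A network $N$ on $X$ inserts $A$ into $X$ if and only if
$$P_{X\setminus A}\,N=P_X.$$
In particular, we can insert two sets in turn to get
\begin{equation}\label{add}
L(s+t,n)\leq L(t,n-s)+L(s,n),
\end{equation}
where $L(0,n)=0$.

We also need the following \df{orbit principle}. Let $K$ be a group of
permutations of $X$, with uniform law $U_K$, and let $M$ act on $X$. Suppose
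that the $K$-orbit of the set to which $M$ carries $A$ has the same law as the
$K$-orbit of a uniformly random subset of $X$ of size $\#A$. Then
\begin{equation}\label{orbit}
P_{X\setminus A}\,P_A\,M\,U_K=P_X.
\end{equation}
Indeed, $MU_K$ carries $A$ to a uniformly random set, and the first two factors
make the orders inside and outside that set independent and uniform.

\begin{construction}[Selection]\label{select}
Let $\nu$ be a probability measure on $Z=\{z,y_1,\ldots,y_k\}$ with
$\nu(z)>0$. Let $Y$ be the network
$$\Bigl(z,\;y_j,\;\frac{\nu(y_j)}{\nu\{z,y_1,\ldots,y_j\}}\Bigr),
\qquad j=1,\ldots,k.$$
By induction, after step $j$ the origin of the element at $z$ has law $\nu$
conditioned on $\{z,y_1,\ldots,y_j\}$. At the end it has law $\nu$.\dia
\end{construction}

For example, let $\#A=t<n=\#X$ and $z\in X\setminus A$. Take $Z=A\cup\{z\}$,
and let $\nu$ give mass $1/n$ to each point of $A$. Then $P_{X\setminus A}Y$
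leaves a uniformly random element at $z$. If $N$ inserts $A$ into
$X\setminus\{z\}$, it follows that
$$P_{X\setminus A}YN=P_{X\setminus A}YP_{X\setminus Z}N
=P_{X\setminus A}YP_{X\setminus\{z\}}=P_X.$$
Hence
\begin{equation}\label{grow}
L(t,n)\leq L(t,n-1)+t.
\end{equation}
This gives $L(1,n)\leq n-1$, and then \eqref{add} gives the basic bounds
\begin{equation}\label{basic}
L(t,n)\leq tn-\binom{t+1}2,\qquad L_n\leq\binom n2.
\end{equation}

\begin{construction}[Splitting]\label{split}
Let $A,B,C$ be disjoint sets with $1\leq a:=\#A\leq b:=\#B$. The number of
points of $B$ in a uniformly random $a$-subset of $A\cup B\cup C$ is
hypergeometric. It therefore has the law of a sum of $a$ independent Bernoulli
variables, with some parameters $p_1,\ldots,p_a\in[0,1]$; see \cite{HP}.
Choose $B'\subseteq B$ of size $a$, and let $\Lambda$ swap the $j$th position
of $A$ with the $j$th position of $B'$ with probability $p_j$, for each $j$.
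Let $F$ consist of a shortest shuffle of $A$, then $\Lambda$, then a shortest
network inserting $B'$ into $B$. Thus $F$ acts on $A\cup B$ and has length
$L_a+a+L(a,b)$.

Since $P_{B\setminus B'}$ commutes with $P_A\Lambda$, we have
$P_BF=P_BP_A\Lambda P_B$. Consequently
\begin{equation}\label{splitting}
P_BF=P_BFP_B\qquad\text{and}\qquad
P_{B\cup C}\,F\,P_{A\cup C}=P_{A\cup B\cup C}.
\end{equation}
The second equation is \eqref{orbit} with $M=\Lambda$ and
$U_K=P_BP_{A\cup C}$, for which the orbit of an $a$-set is determined by its
number of points in $B$.\dia
\end{construction}

\begin{construction}[Three elements on a grid]\label{three}
Let the positions be $V=\{1,\ldots,q\}\times\{1,\ldots,m\}$, where $m\geq3$.
Write $R_i$ for row $i$, write $A_i$ for its first three positions, and call
$z_i:=(i,1)$ its \df{port}. Set
$$H_i:=R_i\setminus A_i,\qquad C_i:=R_1\cup\cdots\cup R_i,\qquad
Z_i:=\{z_1,\ldots,z_{i-1}\},$$
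with $C_0=\emptyset$. The numbers of $3$-subsets of $C_i$ that meet exactly
one, two and three rows are
$$u_1=i\binom m3,\qquad u_2=i(i-1)m\binom m2,\qquad u_3=\binom i3m^3.$$
The polynomial $u_1+u_2y+u_3y^2$ has degree $d_i:=\min(2,i-1)$. Its roots are
real and negative, because for $i\geq3$,
$$\frac{u_2^2}{4u_1u_3}=\frac{9(i-1)(m-1)}{4(i-2)(m-2)}>1.$$
So the number of rows met by a uniformly random $3$-subset of $C_i$ is
distributed as $1$ plus a sum of $d_i$ independent Bernoulli variables. Let
$\Lambda_i$ consist of $d_i$ disjoint lazy transpositions, each between a
position of $A_i$ and a position of $Z_i$, whose probabilities are these
Bernoulli parameters. Define the law
\begin{equation*}
G_i:=P_{A_i}\,\bigl(P_{Z_i}\Lambda_iP_{Z_i}\bigr)\,P_{R_1}\cdots P_{R_i}.
\tag*{$\Diamond$}
\end{equation*}
\end{construction}

We will see that $G_i$ inserts $A_i$ into $C_i$ up to a relabelling of the
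rows, although it reaches each earlier row through only one position. It also
treats the earlier rows symmetrically. Because of this, the relabellings
required by $G_1,\ldots,G_q$ can all be postponed, and supplied at the end by
shuffling each column once.

This leads to a network that inserts $3q$ elements into $V$. When $m$ is much
larger than $q$, the bound \eqref{basic} for this task is about $3q^2m$.
Our network has three main parts: a preparatory stage, the work within rows,
and the column shuffles. Estimated by \eqref{basic}, they cost about
$\frac32q^2m$, $\frac12q^2m$ and $\frac12q^2m$. Each part consists almost
entirely of smaller instances of the insertion problem, so the saving compounds
under recursion.

\subsection*{Background}
The closest earlier work is \cite{GJRS}. The idea of finishing with column
shuffles, so that the row counts need only be correct up to order, is taken
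from there. The constant $\frac23$ in that paper comes from applying it to
three elements and two rows, and our $G_2$ is essentially that step. What we
add is a way to make one round of column shuffles serve $q$ triples, and to
arrange the remaining work so that it too can be done recursively. The chain
of subgroups that we use is reminiscent of the subgroup algorithm \cite{DS}.
Our method of postponing row shuffles (Lemma~\ref{delay}) resembles the
square-root construction of oblivious memory \cite{GO}.

Janzer, Johnson and Leader \cite{JJL} proved that $L(2,n)=2n-3$, and that
$O(n\log^2n)$ lazy transpositions can make the image of every ordered pair
uniform. If exact uniformity is not required then length $O(n\log n)$ is
enough, either to give every permutation positive probability \cite{W}, or to
come within any inverse polynomial of the uniform law in total variation
\cite{C}. The positive-probability analogue of $L(t,n)$ is studied in
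\cite{reach}.

\section{Shuffling on a grid}

In this section we keep the notation of Construction~\ref{three}, and assume
that $m\geq3q+3$. We prove three lemmas and then assemble the network.

Let $\Gamma_i$ be the law that permutes rows $1,\ldots,i$ rigidly and uniformly
at random. That is, it moves the element at $(r,j)$ to $(\sigma(r),j)$ for all
$r\leq i$ and all $j$, where $\sigma$ is a uniformly random permutation of
$1,\ldots,i$. Let $\Gamma_0$ be the identity. Note that
$\Gamma_{i-1}\Gamma_i=\Gamma_i$. These laws are used only in the analysis.

\begin{lemma}\label{step}
For $1\leq i\leq q$ we have
$$G_i\Gamma_{i-1}=\Gamma_{i-1}G_i\qquad\text{and}\qquad
P_{C_{i-1}\cup H_i}\,G_i\,\Gamma_i=P_{C_i}.$$
\end{lemma}

\begin{proof}
Let $\tau$ be a rigid permutation of the first $i-1$ rows. It commutes with
$P_{A_i}$ and with $P_{R_1}\cdots P_{R_i}$. Write $\tau=\tau'\tau''$, where
$\tau'$ acts on $Z_i$ and $\tau''$ acts on $C_{i-1}\setminus Z_i$. The law
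$M:=P_{Z_i}\Lambda_iP_{Z_i}$ absorbs $\tau'$ on either side and commutes with
$\tau''$, so $\tau M=\tau''M=M\tau$. This proves the first equation.

For the second, note that $C_{i-1}\cup H_i=C_i\setminus A_i$. The law
$P_{R_1}\cdots P_{R_i}\Gamma_i$ is uniform on the group $K$ of permutations of
$C_i$ that preserve the partition into rows. The $K$-orbit of a $3$-set is
determined by the number of rows that it meets, since the only patterns are
$3$, $2+1$ and $1+1+1$. Under $M$, at least one element from $A_i$ stays in
row $i$, and those that leave end at distinct ports of earlier rows. So the
number of rows occupied by the three elements is $1$ plus the number of swaps
performed by $\Lambda_i$. This has the law required for \eqref{orbit}, by the
choice of $\Lambda_i$.
\end{proof}

To apply Lemma~\ref{step} repeatedly, we need that whenever $C_{i-1}$ has been
shuffled, the larger set $C_{i-1}\cup H_i$ is automatically shuffled too. The
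preparatory stage arranges this. For an interval of rows
$I=\{d+1,\ldots,e\}$, write $R_I$, $A_I$ and $H_I$ for the corresponding
unions. Call a network $E$ on $R_I$ a \df{staircase} for $I$ if for every
$i\in I$,
\begin{align}
P_{C_d\cup H_I}\,E\,P_{C_{i-1}}&=P_{C_d\cup H_I}\,E\,P_{C_{i-1}\cup H_i},
\label{stair1}\\
P_{H_I}\,E&=P_{H_I}\,E\,P_{H_i}.\label{stair2}
\end{align}
Let $\Sigma(a)$ be the least number such that every interval of $a$ rows has a
staircase of length at most $\Sigma(a)$.

\begin{lemma}\label{stair}
We have $\Sigma(1)=0$, and for $a,b\geq1$ with $a+b\leq q$,
$$\Sigma(a+b)\leq\Sigma(a)+\Sigma(b)+L\bigl(3a,b(m-3)\bigr)+6a^2.$$
\end{lemma}

\begin{proof}
The empty network is a staircase for a single row. Let $I=\{d+1,\ldots,e\}$
consist of $a$ rows, let $J$ consist of the next $b$ rows, and let $E_I$ and
$E_J$ be staircases for them. Let $F$ be given by Construction~\ref{split} with
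$$(A,B,C)=(A_I,\;H_J,\;C_d\cup H_I).$$
This is permitted because $3a\leq m-3$, and we have $A\cup C=C_e$. Since
$L_{3a}+3a\leq6a^2$ by \eqref{basic}, it suffices to show that $E:=FE_IE_J$ is
a staircase for $I\cup J$.

Write $P=P_{C_d\cup H_{I\cup J}}$, and let $X$ be either $C_{i-1}$ or
$C_{i-1}\cup H_i$. For \eqref{stair1} we must show that $PEP_X$ is the same
for both choices. Suppose first that $i\in I$. Since $F$ fixes every position
of $C_d\cup H_I$, and $E_J$ fixes every position of $X$,
$$PEP_X=PF\,\bigl(P_{C_d\cup H_I}E_IP_X\bigr)\,E_J.$$
The bracket does not depend on the choice of $X$, by \eqref{stair1} for $E_I$.
Now suppose that $i\in J$. Then $P_X=P_{C_e}P_X$, and $P_{C_e}$ commutes with
$E_J$ and absorbs $E_I$. Hence, by \eqref{splitting},
$$PEP_X=PFP_{C_e}E_JP_X=P_{C_e\cup H_J}E_JP_X,$$
and we conclude by \eqref{stair1} for $E_J$.

Finally, $F$ commutes with $P_{H_I}$, and $P_{H_J}F=P_{H_J}FP_{H_J}$ by
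\eqref{splitting}. Therefore
$$P_{H_{I\cup J}}E=P_{H_{I\cup J}}F\,(P_{H_I}E_I)\,(P_{H_J}E_J).$$
The two brackets act on disjoint sets, so \eqref{stair2} for $E$ follows from
\eqref{stair2} for $E_I$ and $E_J$.
\end{proof}

The product $G_1\cdots G_q$ reshuffles each row many times, but between
successive shuffles only the port of the row is touched. The next lemma
replaces $s$ such shuffles with one insertion of $s$ elements and a few extra
swaps.

\begin{lemma}\label{delay}
Let $R$ be a set of $m$ positions, and let $z\in R$, $1\leq s\leq m$ and
$h\geq0$. There are networks $Y_1,\ldots,Y_h$ on $R$, of total length at most
$\lceil h/s\rceil(L(s,m)+s^2)$, such that
$$P_R\,X_1Y_1\,X_2Y_2\cdots X_hY_h=P_R\,X_1P_R\,X_2P_R\cdots X_hP_R$$
for all laws $X_1,\ldots,X_h$ that fix every position of $R\setminus\{z\}$.
\end{lemma}

\begin{proof}
We may assume that $1\leq h\leq s$. The general case follows by taking the
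indices in blocks of at most $s$, since the last factor $P_R$ produced by one
block serves as the first factor for the next.

List $R$ as $y_1=z,y_2,\ldots,y_m$, and let $D_j=\{y_1,\ldots,y_j\}$. For
$j<h$, let $Y_j$ be the network of Construction~\ref{select} on $D_{j+1}$ that
selects an element for position $z$, where $\nu$ gives mass $1/m$ to each
point of $D_j$ and mass $1-j/m$ to $y_{j+1}$. It has length $j$. Let $Y_h$ be
a shortest network inserting $D_s$ into $R$. The total length is at most
$L(s,m)+s^2$.

For $j<h$, the law $P_{R\setminus D_j}Y_j$ leaves a uniformly random element
of $R$ at $z$, so
$$P_{R\setminus D_j}\,Y_j\,P_{R\setminus\{z\}}=P_R.$$
Let $M_j:=P_RX_1Y_1\cdots X_{j-1}Y_{j-1}X_j$. All its factors after the first
fix every position of $R\setminus D_j$, so $M_j=M_jP_{R\setminus D_j}$. Since
$X_{j+1}$ commutes with $P_{R\setminus\{z\}}$, for $j<h$ we obtain
$$M_{j+1}P_R=M_jY_jP_{R\setminus\{z\}}X_{j+1}P_R=M_jP_R\,X_{j+1}P_R.$$
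By induction, $M_hP_R$ is the right side of the required equation. The left
side is $M_hY_h=M_hP_{R\setminus D_s}Y_h=M_hP_R$.
\end{proof}

\begin{prop}\label{grid}
If $m\geq3q+3$ and $1\leq s\leq m$ then
$$L(3q,qm)\leq\Sigma(q)+mL_q
+\Bigl(\frac{q^2}{2s}+q\Bigr)\bigl(L(s,m)+s^2\bigr)+q^3+3qm.$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{grid} -- uniformity]
Let $E$ be a shortest staircase for $\{1,\ldots,q\}$. Write
$H=H_1\cup\cdots\cup H_q$ and $\mu=P_HE$. We claim that
\begin{equation}\label{chain}
\mu\,G_1\cdots G_i\,\Gamma_i=\mu P_{C_i},\qquad 0\leq i\leq q.
\end{equation}
This is trivial for $i=0$. If it holds for $i-1$, then
\begin{align*}
\mu\,G_1\cdots G_i\,\Gamma_i
&=\mu\,G_1\cdots G_{i-1}\,\Gamma_{i-1}\,G_i\,\Gamma_i
 &&\text{by Lemma~\ref{step}, as }\Gamma_i=\Gamma_{i-1}\Gamma_i\\
&=\mu\,P_{C_{i-1}}\,G_i\,\Gamma_i&&\text{by induction}\\
&=\mu\,P_{C_{i-1}\cup H_i}\,G_i\,\Gamma_i&&\text{by \eqref{stair1}}\\
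&=\mu P_{C_i}&&\text{by Lemma~\ref{step}.}
\end{align*}
This proves \eqref{chain}. Let $Q$ be the product of independent uniform
shuffles of the $m$ columns. A rigid permutation of the rows preserves each
column, so $\Gamma_qQ=Q$. Taking $i=q$ in \eqref{chain} now gives
\begin{equation}\label{ideal}
P_H\,E\,G_1\cdots G_q\,Q=P_V.
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{grid} -- length]
We replace the factors after $P_H$ in \eqref{ideal} with networks, without
changing the law of the whole product. The result is a network that inserts the
$3q$ positions of $V\setminus H$ into $V$.

Fix a row $r$. The factor $P_{R_r}$ occurs once in each of $G_r,\ldots,G_q$,
and everything between two consecutive occurrences fixes all positions of
$R_r\setminus\{z_r\}$. So Lemma~\ref{delay} with $h=q-r$ replaces all
occurrences except the first. The new networks act on $R_r$, so we can do this
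for each row in turn. Their total length is at most
$$\sum_{r=1}^q\Bigl\lceil\frac{q-r}s\Bigr\rceil\bigl(L(s,m)+s^2\bigr)
\leq\Bigl(\frac{q^2}{2s}+q\Bigr)\bigl(L(s,m)+s^2\bigr).$$

The remaining occurrence of $P_{R_r}$ is preceded by $\mu W$, for some law $W$
that acts on $C_{r-1}\cup A_r$. By \eqref{stair2} we have
$\mu W=\mu WP_{H_r}$. So this occurrence can be replaced with a network
inserting $A_r$ into $R_r$, of length at most $3m-6$ by \eqref{basic}.

The factors $P_{A_r}$ and $P_{Z_r}\Lambda_rP_{Z_r}$ are realized by networks
of lengths at most $3$ and $q^2+2$, again by \eqref{basic}. Together with the
insertion just described, they cost at most $q^2+3m$ for each $r$. Finally, $E$
has length $\Sigma(q)$, and $Q$ is realized in length $mL_q$.
\end{proof}

\section{Recursion}

For $t\geq2$ define
$$\kappa(t):=\sup\Bigl\{\frac{L(t,n)}{tn}:\ n\geq t^2\log t\Bigr\}.$$
By \eqref{basic} we have $\kappa(t)\leq1$, and
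\begin{equation}\label{all}
L(t,n)\leq\kappa(t)\,tn+t^3\log t\qquad\text{for all }n\geq t.
\end{equation}
For $2\leq s\leq q$, \eqref{add} gives $L_q\leq L_{q-s}+L(s,q)$. Apply this
$\lfloor q/s\rfloor$ times, and use \eqref{all} together with
$s\sum_{0\leq j\leq q/s}(q-js)\leq q^2/2+sq$. We obtain
\begin{equation}\label{full}
L_q\leq\tfrac12\kappa(s)\,q^2+O(qs^2\log s).
\end{equation}
Here and below, all implied constants are absolute.

\begin{lemma}\label{rec}
For all sufficiently large $t$,
$$\kappa(t)\leq\frac12\,\kappa\Bigl(3\Bigl\lfloor\frac t{\log t}\Bigr\rfloor\Bigr)
+\frac13\,\kappa\Bigl(\Bigl\lfloor\frac{\sqrt t}{\log t}\Bigr\rfloor\Bigr)
+O\Bigl(\frac1{\log t}\Bigr).$$
\end{lemma}

\begin{proof}
Write $x=\log t$, let $n\geq t^2x$, and set
$$k=\Bigl\lfloor\frac tx\Bigr\rfloor,\quad
s=\Bigl\lfloor\frac{\sqrt t}x\Bigr\rfloor,\quad
g=\Bigl\lfloor\frac t{3k}\Bigr\rfloor,\quad q=gk,\quad
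m=\Bigl\lfloor\frac{n-(t-3q)}q\Bigr\rfloor.$$
Then $0\leq t-3q<3k$ and $qm\leq n$. For large $t$ we have $2\leq s\leq q$ and
$m\geq tx$, so $m\geq3q+3$ and $m\geq s^2\log s$. Put $\Delta:=tn/x$. Each of
$$t^3,\qquad kn,\qquad sn,\qquad ns^2\log s$$
is at most $\Delta$. By \eqref{add}, \eqref{grow} and \eqref{basic},
$$L(t,n)\leq L(3q,qm)+3q^2+3kn=L(3q,qm)+O(\Delta).$$
We now estimate the terms in Proposition~\ref{grid}.

Lemma~\ref{stair} with $a=1$, combined with \eqref{basic}, gives
$\Sigma(b+1)\leq\Sigma(b)+3bm$. Hence $\Sigma(k)\leq\frac32k^2m$. Using the
lemma with $a=k$, and then \eqref{all}, we get
\begin{align*}
\Sigma(q)&\leq g\,\Sigma(k)
 +\sum_{j=1}^{g-1}\Bigl(L\bigl(3k,jk(m-3)\bigr)+6k^2\Bigr)\\
&\leq3\kappa(3k)\,k^2m\binom g2+O(kqm+qk^2x)
\;\leq\;\tfrac32\kappa(3k)\,q^2m+O(\Delta).
\end{align*}
By \eqref{full},
$$mL_q\leq\tfrac12\kappa(s)\,q^2m+O(\Delta).$$
Since $m\geq s^2\log s$ we have $L(s,m)\leq\kappa(s)\,sm$, so
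$$\Bigl(\frac{q^2}{2s}+q\Bigr)\bigl(L(s,m)+s^2\bigr)
\leq\tfrac12\kappa(s)\,q^2m+sqm+q^2s+qs^2.$$
The last three terms are $O(\Delta)$, and so is $q^3+3qm$. Adding these
estimates gives
$$L(t,n)\leq\bigl(\tfrac32\kappa(3k)+\kappa(s)\bigr)q^2m+O(\Delta).$$
Now use $q^2m\leq tn/3$, divide by $tn$, and take the supremum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that $f(t):=1+\kappa(t)(\log t)^\gamma$ is bounded. Let $x,k,s$
be as in the last proof. For large $t$ we have $2\leq3k\leq t$ and
$2\leq s\leq\sqrt t$, while
$$\log(3k)=x-O(\log x),\qquad\log s=x/2-O(\log x).$$
Multiply the inequality of Lemma~\ref{rec} by $x^\gamma$. Since
$2^\gamma/3=1/2$, this gives
$$f(t)\leq\Bigl(1+O\Bigl(\frac{\log x}x\Bigr)\Bigr)\frac{f(3k)+f(s)}2
+O(x^{\gamma-1}).$$
As $f\geq1$ and $\gamma<2/3$, it follows that for large $t$,
$$f(t)\leq\bigl(1+x^{-1/3}\bigr)\,\frac{f(3k)+f(s)}2.$$
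Let $\phi_j:=\max\{f(t):2\leq t\leq\exp(2^j)\}$ and $\epsilon_j:=2^{-j/3}$.
Apply the last inequality to each $t$ with $2^j<\log t\leq2^{j+1}$. For large
$j$ we deduce that $\phi_{j+1}\leq(1+\epsilon_j)(\phi_{j+1}+\phi_j)/2$, that
is,
$$\phi_{j+1}\leq\frac{1+\epsilon_j}{1-\epsilon_j}\,\phi_j.$$
Since $\sum_j\epsilon_j<\infty$, the sequence $(\phi_j)$ is bounded. Thus
$\kappa(t)=O((\log t)^{-\gamma})$.

Finally, take $q=n$ and $s=\lfloor n^{1/3}\rfloor$ in \eqref{full}. For
$n\geq8$ this yields
$$L_n=O\bigl(n^2/(\log n)^\gamma+n^{5/3}\log n\bigr),$$
and smaller $n$ are covered by increasing the constant.
\end{proof}

\section{Short transpositions}

The remaining two theorems come from one network, which passes a block of
elements along the line.

\begin{proof}[Proof of Theorems~\ref{range} and~\ref{partial}]
Fix $t\geq1$, and let $\lambda:=2t+2\max_{j\leq2t}L_j$. By Theorem~\ref{main},
$\lambda=O(t^2/(\log2t)^\gamma)$. We claim that for every $n\geq t$, the set
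$A=\{1,\ldots,t\}$ can be inserted into $\{1,\ldots,n\}$ by a network of range
$2t-1$ and length at most $\lambda n/t$.

If $n\leq2t$, use a shortest shuffle of order $n$. Otherwise let
$B=\{t+1,\ldots,2t\}$ and $C=\{2t+1,\ldots,n\}$, and let $F$ be given by
Construction~\ref{split}. Let $\sigma$ exchange $A$ with $B$, by means of the
$t$ transpositions $(j,t+j,1)$. The network $F\sigma$ acts on $A\cup B$ and
has length $2L_t+2t\leq\lambda$. By induction there is a network $N$ of range
$2t-1$ and length at most $\lambda(n-t)/t$ that inserts $B$ into $B\cup C$.
By \eqref{splitting},
$$P_{B\cup C}F\sigma N=P_{B\cup C}F\sigma P_CN
=P_{B\cup C}F\sigma P_{B\cup C}=P_{B\cup C}FP_{A\cup C}\,\sigma
=P_{A\cup B\cup C}.$$
This proves the claim, and with it Theorem~\ref{partial}.

For Theorem~\ref{range}, take $t=\lceil w/2\rceil$, so that
$2t-1\leq w\leq2t$. Divide the positions into $\lceil n/t\rceil$ intervals,
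all of size $t$ except that the last may be smaller. Shuffle the last
interval. Then work from right to left, using the claim to insert each interval
into the union of itself and all later intervals. The result is a transposition
shuffle of range $w$, whose length is at most
$\lceil n/t\rceil\,\lambda n/t=O(n^2/(\log w)^\gamma)$.
\end{proof}

\end{document}
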